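\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=23mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\title{Seven hyperbolic limit cycles in a three-dimensional\\
competitive Lotka--Volterra system: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang, Shao and Dai used interval arithmetic to prove that three competing
Lotka--Volterra species can have nine hyperbolic limit cycles, which settled
the five-cycle conjecture of Gyllenberg and Yan. We give a proof that needs no
computer but falls short of their theorem: it yields seven cycles, not nine, and
does not name the matrix. The seven cycles occur at a rational matrix in
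Zeeman's class~27, are hyperbolic, have distinct periods, and alternate in
stability. They bifurcate from the ovals of the rock--paper--scissors flow. Only
the terms of highest degree in the perturbation have to be computed, and the
calculation is printed in full.
\end{abstract}

\section{Introduction and main results}

A strictly competitive Lotka--Volterra system of three species that has a
positive equilibrium can be rescaled to
\begin{equation}\label{eq:lv}
 \dot x_i=x_i\sum_{j=1}^3a_{ij}(1-x_j),\qquad A=(a_{ij}),\quad a_{ij}>0.
\end{equation}
Its periodic orbits lie on Hirsch's two-dimensional carrying simplex
\cite{Hirsch}. Zeeman \cite{Zeeman} sorted these systems into $33$ classes.
Class~27 is the cyclic one: after relabeling, and with indices modulo~$3$, the
equilibrium of species $i$ alone can be invaded by species $i-1$ and not by
species $i+1$.

The known number of coexisting limit cycles rose from two \cite{HS} to three
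\cite{GYW} and four \cite{GY,YHX}, and Gyllenberg and Yan \cite{GY} conjectured
that five can occur. Wang, Shao and Dai \cite[Theorem~1]{WSD} obtained nine
hyperbolic cycles at an explicit $130$-digit matrix, by validated integration of
each orbit. Li, Tian and Yu \cite{LTY} also obtained nine cycles, from a weak
focus of order eight and a repelling boundary. They verify eight focal values
and their Jacobian in interval arithmetic. We know of no other proof of five or
more cycles, and neither of these can be checked without a machine.

In this paper we prove the following by hand.

\begin{theorem}[Seven coexisting limit cycles]\label{thm:seven}
There is a matrix $A\in\mathbb Q_{>0}^{3\times3}$ in class~27 for which
\eqref{eq:lv} has seven positive hyperbolic limit cycles with minimal periods
$T_1<\dots<T_7$. In this order they alternate between attracting and saddle
type.
\end{theorem}

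This is weaker than \cite[Theorem~1]{WSD}. \emph{We have not found a simpler
proof of the nine-cycle statement}, and we prove nothing about the particular
matrix of \cite{WSD}. What is new is the argument, which uses no result or data
from \cite{WSD,LTY}.

The cycles come from the rock--paper--scissors flow \cite{ML,HofSig}
\begin{equation}\label{eq:rps}
 \dot p_i=p_i(p_{i+1}-p_{i-1})\quad\text{on}\quad
 \Delta=\{p_i>0,\ p_1+p_2+p_3=1\}.
\end{equation}
It conserves $h=p_1p_2p_3$ and $H=-\frac13\log h$. Each level $H>\log3$ is a
closed orbit, of period $T(H)$ say. Put $F_n=p_2^{n+1}-3^{-n-1}$ and
$\mathcal A(H)=\int_{\log3}^HT$, and define
\[
 I_n(H)=\oint F_n\,dt\quad(3\nmid n),\qquad I_{3j}(H)=h^j\mathcal A(H),
\]
where the integral runs once around that orbit.

\begin{theorem}[Seven free coefficients in the return map]\label{thm:return}
There are constants $\kappa$ and $C\ne0$ with the following property. Let
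$\tau\in\mathbb R^7$, and let $J\subset(\log3,\infty)$ be a compact interval. For
each small $\delta>0$ there is a strictly competitive Lotka--Volterra system in
class~27 with a locally invariant surface in $\mathbb R^3_{>0}$ such that, as
$\delta\to0$:
\begin{enumerate}
\item[\textup{(a)}] in the coordinates $p_i=x_i/(x_1+x_2+x_3)$, the vector field
on the surface tends to \eqref{eq:rps} in $C^1$ on a disc containing
$\{H\in J\}$ in its interior;
\item[\textup{(b)}] in a coordinate $K$ that tends to $H$ in $C^1$, its return
map is $K\mapsto K+\delta^9M(K)+o(\delta^9)$ in $C^1(J)$, where
\[
 M=\tau_1I_1+\dots+\tau_7I_7+\kappa I_8+CI_9 .
\]
\end{enumerate}
\end{theorem}

\section{Normal form, parameter selection, and the return map}

Earlier constructions start from focal values at the equilibrium, which quickly
become too large to handle. We expand instead in a small parameter $\delta$,
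chosen so that each power of $\delta$ raises the degree in $p$ by at most one.
There are three steps: a normal form for the drift of $H$, a calculation of its
leading coefficients from the top-degree terms alone, and integration around the
ovals.

Several ingredients are known. Centers of three-dimensional Lotka--Volterra
systems and their perturbations were studied by Bobie\'nski and
\.Zo\l\k{a}dek \cite{BZ}. Our normal form is a variant of Fran\c{c}oise's
algorithm \cite{Francoise}. The flow \eqref{eq:rps} is the Hamiltonian triangle,
for which the role of logarithms and their iterated integrals is explained in
\cite{Iliev,GI,Gavrilov}. Mellin transforms of such period integrals are used in
\cite{Novikov}.

\subsection{The slow manifold and its normal form}

Consider the Lotka--Volterra family
\begin{equation}\label{eq:family}
\begin{gathered}
 \dot x_i=x_i\bigl((1+\delta\eta_i)z+x_{i+1}-x_{i-1}+\delta k_i
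          +\delta^2k_0\chi_ix_2\bigr),\qquad
 \delta\eps z=1-\sum_j(1-\delta m_j)x_j,\\
 \chi=(0,1,0),\qquad m=(-1,\theta,1),\qquad \eta=\alpha m+w\chi,\qquad
 \alpha=1+\beta,\qquad k_2=0 .
\end{gathered}
\end{equation}
The seven parameters $\lambda=(w,\theta,\eps,k_1,k_3,k_0,\beta)$ range over a
compact set on which $\eps>0$ and $\alpha>0$. All growth rates and competition
coefficients equal $1/(\delta\eps)+O(1)$. At the equilibrium of species $i$ alone
we have $x_i=1+O(\delta)$ and $z=O(\delta)$, so species $i\mp1$ grows at rate
$\pm1+O(\delta)$. For small $\delta>0$ the system is therefore strictly
competitive and in class~27.

\paragraph{Reduction to the simplex.}
Put $N=\sum x_i$ and $p=x/N$. In the coordinates $(p,z)$,
\begin{equation}\label{eq:slowfast}
 \dot p_i=p_i(\phi_i-p\cdot\phi),\qquad
 \delta\eps\dot z=-N\sum_i(1-\delta m_i)p_i(z+\phi_i),
\end{equation}
where
\[
 N=\frac{1-\delta\eps z}{1-\delta\,m\cdot p},\qquad
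 \phi_i=N(p_{i+1}-p_{i-1})+\delta\eta_iz+\delta k_i+\delta^2k_0\chi_iNp_2 .
\]
The first term of $\phi_i$ cancels in $p\cdot\phi$. At $\delta=0$ the first
equation in \eqref{eq:slowfast} is thus \eqref{eq:rps}, and the right side of the
second is $-z$. So $\{z=0\}$ is normally hyperbolic, and Fenichel's theorem
\cite[Theorem~9.1]{Fenichel} applies. Over any closed disc
$\{H\le H_{\max}\}$ it gives a function $Z(p,\lambda,\delta)$, of any prescribed
finite smoothness and zero at $\delta=0$, whose graph $z=Z$ is locally invariant
for small $\delta$. Let $X$ be the resulting vector field on the disc. From now
on $z=Z$.

Use $u=p_2$ and $f=p_3-p_1$ as coordinates on $\Delta$. Let $\cS_j$ be the space
of formal series $\sum_{n\ge0}\delta^nR_n(u,f)$ in which $R_n$ is a polynomial of
degree at most $n+j$. Then $\delta\in\cS_{-1}$, $p_i\in\cS_1$ and
$\cS_i\cS_j\subset\cS_{i+j}$. The Taylor series in $\delta$ satisfy
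\begin{equation}\label{eq:degrees}
 z\in\cS_1,\qquad N\in\cS_0,\qquad X\log p_i\in\cS_1,\qquad
 X\cS_j\subset\cS_{j+1}.
\end{equation}
Indeed, the first property implies the others, by the cancellation in
$p\cdot\phi$. It also puts the right side of the invariance equation
\[
 z=\delta z\,m\cdot p-p\cdot\phi+\delta\sum_im_ip_i\phi_i-\delta\eps N^{-1}Xz
\]
in $\cS_1$. The coefficient of $\delta^n$ on that side involves only earlier
coefficients of $z$, so \eqref{eq:degrees} follows by induction. All coefficients
are polynomial in $\lambda$.

\paragraph{Polynomials modulo derivatives.}
Let $D=\sum p_i(p_{i+1}-p_{i-1})\partial_i$, and let $\cL$ be the span of
\[
 \ell_u=\tfrac13\log|p_1/p_3|,\qquad \ell_f=\tfrac13\log|p_2^2/(p_1p_3)| .
\]
On $\Delta$ we have $D\ell_u=u-\frac13$ and $D\ell_f=f$. Keeping only terms of top
degree amounts to passing to the plane $p_1+p_2+p_3=0$. There
\begin{equation}\label{eq:plane}
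 Du=uf,\quad Df=v:=\tfrac12(3u^2-f^2),\quad h=\tfrac14u(u^2-f^2),\quad
 D\ell_u=u,\quad D\ell_f=f,
\end{equation}
and so
\begin{equation}\label{eq:mono}
 D(u^if^j)=(i-\tfrac j2)\,u^if^{j+1}+\tfrac{3j}2\,u^{i+2}f^{j-1}.
\end{equation}

\begin{lemma}\label{lem:split}
On this plane, every form of degree $n+1$ can be written uniquely as
\[
 DG+c\,u^{n+1}\quad(\text{if }3\nmid n),\qquad DG+h^jDL\quad(\text{if }n=3j),
\]
with $c\in\mathbb R$, $L\in\cL$, and $G$ a form of degree $n$ containing no
monomial $u^if^{2i}$.
\end{lemma}

\begin{proof}
There are $n+2$ unknowns in each case, so it suffices to prove uniqueness. If
$G\ne0$, apply \eqref{eq:mono} to its monomial of highest degree in $f$. This
shows that $DG$ is not a multiple of $u^{n+1}$, and in particular is not zero.
Now suppose $DG+h^jDL=0$. Then $L+G/h^j$ is constant along orbits of $D$ and along
rays. These are transverse where $h\ne0$, because $uDf-fDu=6h$. So $L+G/h^j$ is
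locally constant. A nonzero $L$ has a logarithmic singularity, hence $L=0$, and
then $G=0$.
\end{proof}

\paragraph{The normal form.}
We construct $\cH=H+G$, with $G\in\cS_0$ and $G=O(\delta)$, such that
\begin{equation}\label{eq:nf}
 X\cH=c_*+\sum_{n\le8,\ 3\nmid n}c_nF_n+\sum_{j=0}^3e^{-3j\cH}\,XL_j
      +O(\delta^{10}).
\end{equation}
Here $c_*$ and the $c_n$ are numbers, $L_j\in\cL$, and
\[
 c_n=O(\delta^n),\qquad L_j=O(\delta^{3j}),\qquad c_*,L_0=O(\delta).
\]
For any data of these orders, the difference of the two sides of \eqref{eq:nf}
lies in $\cS_1$. This follows from \eqref{eq:degrees} and
$\delta^3e^{-3\cH}=\delta^3he^{-3G}\in\cS_0$. Start with zero data, for which the
difference is $O(\delta)$. Suppose it is $\delta^nR+O(\delta^{n+1})$, so that
$\deg R\le n+1$. Apply Lemma~\ref{lem:split} to $R$ from the top degree downward.
This writes $R$ on $\Delta$ as $DG_n$, with $\deg G_n\le n$, plus a combination of
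$1$, the $F_i$ with $i\le n$ and $3\nmid i$, and the $h^jDL$ with $3j\le n$.
Absorbing these terms in the data removes $\delta^nR$. We stop after $n=9$. The
data are then polynomial in $(\lambda,\delta)$, and \eqref{eq:nf} holds in $C^1$
on the disc, uniformly in $\lambda$.

\subsection{Leading coefficients and the choice of parameters}

Let $P_n$ and $\bar L_j$ be the values at $\delta=0$ of $c_n/\delta^n$ and
$L_j/\delta^{3j}$.

\begin{proposition}\label{prop:lead}
The $P_n$ and $\bar L_j$ do not depend on $k_0,k_1,k_3$.
\begin{enumerate}
\item[\textup{(a)}] $P_1=0$ and $P_2=3w$. If $w=0$, then
$P_4=-\frac{27}5\alpha\eps(1+3\beta)\theta+O(\theta^2)$.
\item[\textup{(b)}] If $w=\theta=0$, then $P_8=0$, $\bar L_1=6\alpha\eps\ell_u$
and $P_5=\gamma_5\alpha\eps Q_5$.
\item[\textup{(c)}] If $w=\theta=Q_5=0$, then
$\bar L_2=-12\alpha\eps Q_6\ell_f$ and $P_7=\gamma_7\alpha\eps Q_7$.
\end{enumerate}
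Here $\gamma_5,\gamma_7$ are nonzero constants, and the $Q_n(\beta,\eps)$ are
polynomials with
\begin{align*}
 Q_5&=-\tfrac12+\tfrac52\beta+6\beta^2+(4+2\beta)\eps+2\eps^2,\\
 Q_6&=(1+4\beta)(1-3\eps)-\beta^2(3+10\beta+5\eps)-(3+15\beta)\eps^2,\\
 Q_7(0,\eps)&=\tfrac98-\tfrac74\eps-\tfrac{69}2\eps^2+44\eps^3+20\eps^4,\\
 Q_7(\beta,0)&=\tfrac18\bigl(9-98\beta-341\beta^2+6\beta^3+360\beta^4\bigr).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Top-degree equations.} For $R\in\cS_j$, let $\bar R$ be the sum over $n$ of
the parts of degree $n+j$ of the $R_n$. It is a formal power series on the plane
$\sum p_i=0$. This operation respects products, sends $\delta$ to $1$, and turns
$X$ into a derivation $\bar X$, equal to $D$ plus terms of higher degree. From
\eqref{eq:family} and \eqref{eq:nf} we obtain
\begin{gather}
 \bar X\bar x_i=\bar x_i(\bar z+\bar x_{i+1}-\bar x_{i-1}),\qquad
 \bar X\bar N=\bar z(\bar N+\eta\cdot\bar x),\qquad
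 \eps\bar z=1-\bar N+m\cdot\bar x,\label{eq:top}\\
 \bar X(H+\bar G)=\sum_nP_nu^{n+1}
   +\sum_{j\ge1}h^je^{-3j\bar G}\,\bar X\bar L_j
   \qquad\text{through degree }10.\label{eq:topnf}
\end{gather}
By Lemma~\ref{lem:split}, $\bar X$ and \eqref{eq:topnf} determine $\bar G$, $P_n$
and $\bar L_j$ uniquely, degree by degree.

Define
\[
 e^{(1+\alpha)r}=1+(1+\alpha)(\bar N-1),\qquad y=e^{-r}\bar x,\qquad
 \zeta=e^{-r}\bar z,\qquad Y=e^{-r}\bar X .
\]
The change from $p$ to $y$ is radial and tangent to the identity. For the rest of
the proof, $u,f,v,h,D$ refer to $y$, the Euler field is $E=\sum y_i\partial_i$,
and a subscript on a scalar series denotes its homogeneous part of that degree.
The last two equations in \eqref{eq:top} give
$\bar X\bar N=\bar z(e^{(1+\alpha)r}+\alpha\eps\bar z+w\bar x_2)$. This says
$Yr=\zeta+S$, with $S$ as below. The first equation then gives $Y=D-SE$.
Altogether,
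\begin{equation}\label{eq:rec}
 \frac{e^{\alpha r}-e^{-r}}{1+\alpha}=f+\theta u-\eps\zeta,\qquad
 \zeta=Dr-S(1+Er),\qquad
 S=e^{-\alpha r}(\alpha\eps\zeta^2+wu\zeta).
\end{equation}
The series $r$ and $\zeta$ begin in degrees $1$ and $2$, and \eqref{eq:rec}
determines $r_1,\zeta_2,r_2,\zeta_3,\dots$ in turn. No $k_i$ occurs. Elements of
$\cL$ are unaffected by radial changes, and $YH(y)=S$. Hence \eqref{eq:topnf}
becomes
\begin{equation}\label{eq:star}
 S+Dg-S\,Eg=\sum_nP_nu^{n+1}(1+\cdots)+\sum_{j\ge1}h^je^{-3jg}D\bar L_j
\end{equation}
for some series $g=g_1+g_2+\cdots$, where the dots stand for terms of positive
degree. Write $\equiv$ for equality modulo $D$ of a polynomial.

\emph{Degrees $2$ to $5$.} Degree $2$ of \eqref{eq:star} gives $P_1=0$ and $g_1=0$.
By \eqref{eq:mono}, $S_3=wu(v+\theta uf)\equiv3wu^3$, so $P_2=3w$. Now let $w=0$.
Then $g_2=0$ and $S=\alpha\eps W$, where $W=e^{-\alpha r}\zeta^2$. The next two
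degrees read
\begin{equation}\label{eq:low}
 S_4+Dg_3=hD\bar L_1,\qquad S_5+Dg_4=P_4u^5 .
\end{equation}
With $\tilde f=f+\theta u$ and $\tilde v=D\tilde f$, we have $r_1=\tilde f$ and
$r_2=-\frac\beta2\tilde f^2-\eps\tilde v$. Therefore
\[
 W_4=\tilde v^2,\qquad W_5=-(1+3\beta)\tilde f\tilde v^2-\eps D(\tilde v^2).
\]
Since $Dv=fv+f^3$, we have $fv^2=D(\frac12v^2-\frac14f^4)$. The coefficient of
$\theta$ in $\tilde f\tilde v^2$ is
\[
 u(v^2+2f^2v)=\tfrac94u^5+\tfrac32u^3f^2-\tfrac34uf^4\equiv\tfrac{27}5u^5,
\]
because $uf^4\equiv9u^3f^2$ and $u^3f^2\equiv-\frac35u^5$. This proves (a).

\emph{Degrees $6$ to $9$.} Let $w=\theta=0$. Then $P_4=0$ and
\begin{equation}\label{eq:g4}
 g_4=\alpha\eps\bigl((1+3\beta)(\tfrac12v^2-\tfrac14f^4)+\eps v^2\bigr).
\end{equation}
By \eqref{eq:rec}, $r$ and $S$ are series in $f$ and $v$. So the coordinate change
and $\bar X$ commute with the reflection $u\mapsto-u$. This reflection preserves
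$\cL$ and changes the sign of $h$. Uniqueness in \eqref{eq:topnf} then gives
$P_n=0$ for all even $n$, and in particular $P_8=0$.

Degree $6$ of \eqref{eq:star} is $S_6+Dg_5=P_5u^6$. If $P_5=0$, degrees $7$ and $8$
are
\begin{align*}
 S_7+Dg_6-3S_4g_3&=h^2D\bar L_2-3g_3\,hD\bar L_1,\\
 S_8+Dg_7-4S_4g_4-3S_5g_3&=P_7u^8-3g_4\,hD\bar L_1 .
\end{align*}
Substitute \eqref{eq:low}, and discard multiples of $D(g_3^2)$ and $D(g_3g_4)$. We
are left with
\[
 hD\bar L_1\equiv\alpha\eps v^2,\quad P_5u^6\equiv\alpha\eps W_6,\quad
 h^2D\bar L_2\equiv\alpha\eps W_7,\quad P_7u^8\equiv\alpha\eps(W_8-v^2g_4),
\]
the last two when $P_5=0$. Appendix~\ref{app} reduces the four right sides, which
gives (b) and (c).
\end{proof}

\paragraph{The base point.}
In the quadrant $\beta,\eps\ge0$, both partial derivatives of $Q_5$ are positive.
Its zero set there is an analytic arc, parametrized by $\beta$, from
$(0,\eps_0)$ to $(\beta_0,0)$, where $0<\eps_0<\frac18<\beta_0<\frac16$. On this
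arc
\[
 Q_6>\tfrac58-\tfrac6{36}-\tfrac6{64}>0 .
\]
At one end, $Q_7(0,\eps_0)>\frac98-\frac7{32}-\frac{69}{128}>0$. At the other,
$8Q_7(\beta_0,0)<9-98\beta_0<0$. So $Q_7$ changes sign at an isolated zero
$(\beta_*,\eps_*)$ inside the arc, and $\eps_*>0$. From now on $\bar L_j$ denotes
the value at this point, with $w=\theta=0$. Thus $\bar L_1$ and $\bar L_2$ are
nonzero multiples of $\ell_u$ and $\ell_f$.

The functions $\ell_u,\ell_f$ are global coordinates on $\Delta$, and
$dH=\frac32\bigl((u-\frac13)\,d\ell_f-f\,d\ell_u\bigr)$. The flow \eqref{eq:rps}
therefore has area element
\begin{equation}\label{eq:area}
 dt\,dH=\tfrac32\,d\ell_u\,d\ell_f=\frac{dp_1\,dp_2}{3h}.
\end{equation}
By Green's formula there is a constant $C\ne0$ such that
\begin{equation}\label{eq:C}
 \oint\bar L_1\,d\bar L_2=-\tfrac13C\mathcal A(H).
\end{equation}

\paragraph{Solving for the parameters.}
Given $\tau$, put $\sigma_1=\tau_6/(2C)$ and $\sigma_2=-\tau_3/C$. We solve the
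seven scalar equations
\begin{equation}\label{eq:target}
 c_n=\tau_n\delta^9\quad(n=1,2,4,5,7),\qquad L_0=\sigma_1L_1+\sigma_2L_2 .
\end{equation}
Leave out $n=7$ for the moment, and divide the other equations by powers of
$\delta$ so that their left sides are
\[
 c_2/\delta^2,\qquad c_4/\delta^4,\qquad c_5/\delta^5,\qquad L_0/\delta,\qquad
 c_1/\delta^2 .
\]
These are polynomials, the last because $P_1=0$. All right sides are then
$O(\delta^2)$.

We have $XH=\sum(p_i-\frac13)\phi_i$. So $k_1,k_3$ first enter \eqref{eq:nf}
through $\delta\sum k_i(p_i-\frac13)$, and $k_0$ first enters through
$\delta^2k_0p_2(p_2-\frac13)=\delta^2k_0(F_1-\frac13D\ell_u)$. At $\delta=0$,
therefore, $L_0/\delta$ is an invertible affine function of $(k_1,k_3)$ that does
not involve $k_0$, and $c_1/\delta^2-k_0$ does not involve $k_0$. Choose
$k_1,k_3$, and then $k_0$, to make $L_0/\delta$ and $c_1/\delta^2$ vanish at the
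base point. By Proposition~\ref{prop:lead}, the Jacobian of the six equations with
respect to $(w,\theta,\eps,k_1,k_3,k_0)$ is block triangular and invertible there.

The implicit function theorem gives an analytic solution $\lambda(\beta,\delta)$
near $(\beta_*,0)$. For $\delta=0$ it runs along the arc $w=\theta=Q_5=0$. Since
$P_7$ changes sign at $\beta_*$, the intermediate value theorem solves the
remaining equation $c_7/\delta^7=\tau_7\delta^2$ with
$\beta=\beta(\delta)\to\beta_*$.

Finally, $\lambda(\beta,\delta)$ is independent of $\tau$ up to $O(\delta^2)$, and
$c_8/\delta^8$ vanishes along $\lambda(\beta,0)$. Hence
\begin{equation}\label{eq:kappa}
 c_8/\delta^9\to\kappa\qquad(\delta\to0)
\end{equation}
for a constant $\kappa$ that does not depend on $\tau$. Its value is not needed.

\subsection{The return map and the seven cycles}

\paragraph{Proof of Theorem~\ref{thm:return}.}
Take the parameters just chosen and $H_{\max}>\max J$. Then (a) holds. The center
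of \eqref{eq:rps} is nondegenerate, so $X$ has a zero within $O(\delta)$ of it.
Every $F_n$ is $O(\delta)$ at that zero, and evaluating \eqref{eq:nf} there gives
$c_*=O(\delta^{10})$. Put $V_j(s)=\sigma_j+e^{-3js}$ and
$F=\kappa F_8+\sum_{n\in\{1,2,4,5,7\}}\tau_nF_n$. By \eqref{eq:target} and
\eqref{eq:kappa},
\[
 X\cH=V_1(\cH)XL_1+V_2(\cH)XL_2+\delta^9(F+h^3D\bar L_3)+o(\delta^9).
\]
Here and below, all estimates hold in $C^1$.

We remove the first two terms. Let $\Phi_t$ be the local flow of
$\dot s=V_1(s)$, and put $\tilde K=\Phi_{-L_1}(\cH)$. Since
$V_1\circ\Phi_t=\Phi_t'V_1$ and $L_1=O(\delta^3)$,
\begin{align*}
 X\tilde K&=\Phi_{-L_1}'(\cH)\bigl(X\cH-V_1(\cH)XL_1\bigr),\\
 \Phi_{-L_1}'(\cH)V_2(\cH)
  &=V_2(\tilde K)+L_1\,(V_1V_2'-V_1'V_2)(\tilde K)+O(\delta^6).
\end{align*}
Both $L_2$ and $X\tilde K$ are $O(\delta^6)$. So $K=\tilde K-V_2(\tilde K)L_2$
satisfies
\[
 \delta^{-9}XK\longrightarrow
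 F+h^3D\bar L_3-3(h^3+2\sigma_1h^2-\sigma_2h)\,\bar L_1D\bar L_2 .
\]
Integrate over one turn, starting and ending on a fixed ray from the center. As
$X\to D$ and $K\to H$ in $C^1$, the result converges in $C^1(J)$ to the integral
around the oval. The term with $\bar L_3$ contributes zero, and by \eqref{eq:C}
the rest is
\[
 \oint F\,dt+(Ch^3+\tau_6h^2+\tau_3h)\mathcal A=M .
\]
This proves (b).\qed

\paragraph{Independence of $I_1,\dots,I_9$.}
For $s>0$, send a function $I$ to
$\int_{\log3}^\infty e^{-sH}I\,dH\big/\int_{\log3}^\infty e^{-sH}T\,dH$. By
\eqref{eq:area}, $\oint\varphi\,dt$ is sent to the mean of $\varphi$ for the weight
$h^{s/3-1}$ on $\Delta$. Dirichlet's integral, with one integration by parts for
$I_{3j}$, gives
\[
 I_n\mapsto\frac{(s/3)_{n+1}}{(s)_{n+1}}-3^{-n-1}\quad(3\nmid n),\qquad
 I_{3j}\mapsto\frac{\bigl((s/3)_j\bigr)^3}{(s)_{3j+1}},
\]
where $(s)_n=s(s+1)\cdots(s+n-1)$. In both cases the image of $I_n$ is a rational
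function whose leftmost pole is $s=-n$. So the $I_n$ are linearly independent.

\paragraph{Proof of Theorem~\ref{thm:seven}.}
The eight functions $I_1,\dots,I_7,\kappa I_8+CI_9$ are independent. Hence there
are levels $H_1<\dots<H_8$ at which their matrix of values is invertible, and
some linear combination alternates in sign at these levels. After a small change
its last coefficient is nonzero. Dividing by it gives a function $M$ as in
Theorem~\ref{thm:return}. The mean of $p_2$ on each oval is $\frac13$, so
$I_1=\oint(p_2-\frac13)^2dt>0$. By Sard's theorem for $M/I_1$, a small change of
$\tau_1$ makes all zeros of $M$ in $J=[H_1,H_8]$ simple. There are at least seven,
and $M'$ alternates in sign at consecutive zeros.

For small $\delta$, Theorem~\ref{thm:return} turns seven consecutive zeros into
periodic orbits that close after one turn. Their multipliers within the surface
are $1+\delta^9M'+o(\delta^9)$. The divergence of \eqref{eq:slowfast} is
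$-1/(\delta\eps)+O(1)$, so by Liouville's formula the other nontrivial
multipliers tend to $0$. The orbits are thus hyperbolic, and alternately
attracting and of saddle type.

Their minimal periods tend to the values of $T$ at the seven zeros. Now
\eqref{eq:rps} is a planar quadratic Hamiltonian system, and the period function
of a center of such a system is strictly monotone \cite{CG}. So the periods are
distinct and ordered monotonically with the zeros.

The time average of a periodic orbit is a positive equilibrium, so the system can
be rescaled to the form \eqref{eq:lv}. Positivity of $A$, membership in class~27,
the hyperbolic cycles, their types and the order of their periods all survive a
small change of $A$. We may therefore take $A$ rational.\qed

\section{Consequences for limit-cycle conjectures}

\paragraph{1. The five-cycle conjecture.}
Theorem~\ref{thm:seven} proves the conjecture of Gyllenberg and Yan \cite{GY},
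first settled in \cite{WSD}, with two cycles to spare. It uses no focal values,
numerical integration or interval arithmetic.

\paragraph{2. Eight and nine cycles.}
Only seven of the nine coefficients of $M$ are free, and the interpolation
argument gives one zero for each of them. We have not computed $\kappa$ and make
no claim about further zeros. The existence of eight cycles, discussed by Tian and
Yu \cite{TY}, and of nine cycles still rests on the computations in
\cite{WSD,LTY}.

\appendix
\section{Exact calculation of $Q_5$, $Q_6$ and $Q_7$}\label{app}

Throughout, $w=\theta=0$. We work with polynomials in $f$ and $v$, which have
degrees $1$ and $2$. The rule
\[
 D(f^iv^j)=if^{i-1}v^{j+1}+jf^{i+1}v^j+jf^{i+3}v^{j-1}
\]
shows that such a form $R$ of degree $6$, $7$ or $8$ is congruent to $[R]$ times
$f^2v^2$, $f^3v^2$ or $\frac13f^4v^2$ respectively. The linear functional
$[\,\cdot\,]$ has these values:
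\[
\begin{array}{c|rrrrr}
 n&f^n&f^{n-2}v&f^{n-4}v^2&f^{n-6}v^3&f^{n-8}v^4\\\hline
 6&-3&0&1&-2&\\
 7&-4&0&1&-1&\\
 8&-15&0&3&-2&-3
\end{array}
\]
Define $Q_5=[W_6]$, $Q_6=[W_7]$ and $Q_7=[W_8-v^2g_4]$. Repeated use of
\eqref{eq:mono} with $j$ odd makes $f^6$ and $f^8$ congruent to nonzero multiples
of $u^6$ and $u^8$. This gives $\gamma_5,\gamma_7\ne0$. In degree $4$ we have
$f^2v\equiv0$ and $f^4\equiv-v^2$. Hence, by \eqref{eq:plane},
\[
 hu=\tfrac1{18}(2v^2-f^2v-f^4)\equiv\tfrac16v^2,\qquad
 h^2f=\tfrac1{108}(2fv^3-3f^3v^2+f^7)\equiv-\tfrac1{12}f^3v^2 .
\]
These give the formulas for $\bar L_1$ and $\bar L_2$. By Lemma~\ref{lem:split},
none of the three reference forms is congruent to zero. So $[DR]=0$, and we may
integrate by parts inside brackets.

\paragraph{The first terms.}
Put $a=\eps^2+\frac16(2\beta^2-\beta-1)$ and $b=\eps^2+2\beta\eps$. The first
equation of \eqref{eq:rec} reads
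\[
 r+\tfrac\beta2r^2+\tfrac16(1+\beta+\beta^2)r^3
  +\tfrac\beta{24}(2+2\beta+\beta^2)r^4+\dots=f-\eps\zeta .
\]
Starting from $r_1=f$ and $\zeta_2=v$, we find
\begin{align*}
 r_2&=-\tfrac\beta2f^2-\eps v,\qquad \zeta_3=-(\beta+\eps)fv-\eps f^3,\\
 r_3&=af^3+bfv,\qquad \zeta_4=bf^4+(3a+b)f^2v+(b-\alpha\eps)v^2,\\
 r_4&=\bigl(\tfrac\beta{12}(4+4\beta-3\beta^2)-3\beta\eps^2-\eps^3\bigr)f^4
   +\bigl((1+\beta-3\beta^2)\eps-3\beta\eps^2-4\eps^3\bigr)f^2v\\
   &\qquad+\bigl((1-\tfrac32\beta)\eps^2-\eps^3\bigr)v^2,\\
 \zeta_5&=Dr_4+\alpha\eps\bigl(3\beta fv^2+\eps D(v^2)\bigr).
\end{align*}
Write $W=qU$ with $q=e^{-\alpha r}$ and $U=\zeta^2$. Then $U_4=v^2$,
$U_5=2v\zeta_3$, $U_6=2v\zeta_4+\zeta_3^2$, and
\[
 q_1=-\alpha f,\qquad q_2=\alpha\bigl((\tfrac12+\beta)f^2+\eps v\bigr),\qquad
 q_3=-\alpha r_3+\alpha^2fr_2-\tfrac16\alpha^3f^3 .
\]

\paragraph{The polynomial $Q_5$.} It is the sum of
\begin{align*}
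 [2v\zeta_4]&=2\beta^2-\beta-1+4\eps+4\eps^2,&
 [\zeta_3^2]&=\beta^2+2\beta\eps-2\eps^2,\\
 [q_1U_5]&=2\alpha(\beta+\eps),&
 [q_2U_4]&=\alpha(\tfrac12+\beta-2\eps).
\end{align*}

\paragraph{The polynomial $Q_6$.} Use $[vDr_4]=-[(fv+f^3)r_4]$. Then $Q_6$ is the
sum of
\begin{align*}
 [2v\zeta_5]&=\tfrac83(\beta+\beta^2)-2\beta^3-(2+8\beta)\eps-18\beta\eps^2,\\
 [2\zeta_3\zeta_4]&=\beta+\beta^2-2\beta^3+(1-\beta-4\beta^2)\eps+6\beta\eps^2,\\
 [q_1U_6]&=-\alpha\bigl(3\beta^2-\beta-1+(2+4\beta)\eps+3\eps^2\bigr),\\
 [q_2U_5]&=-\alpha(\beta+2\beta^2+\eps),\\
 [q_3U_4]&=-\alpha\bigl(\tfrac23\beta+\beta^2-(1+3\beta)\eps\bigr).
\end{align*}

\paragraph{The polynomial $Q_7$ at $\beta=0$.}
Now $\sinh r=f-\eps\zeta$, so $q=\sqrt{1+(f-\eps\zeta)^2}-f+\eps\zeta$. The further
terms needed are
\begin{align*}
 q_3&=\eps\zeta_3-\eps fv,\qquad
 q_4=\eps\zeta_4-\eps f\zeta_3+\tfrac12\eps^2v^2-\tfrac18f^4,\\
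 U_6&=\eps^2f^6+4\eps^2f^4v+(9\eps^2-1)f^2v^2+2(\eps^2-\eps)v^3,\\
 \zeta_5&=(\eps-4\eps^3)f^5+(\eps+4\eps^2-10\eps^3)f^3v
          +(2\eps+4\eps^2-10\eps^3)fv^2,\\
 r_5&=\tfrac3{40}f^5-\tfrac12\eps^2(f^5+f^3v+fv^2)-\eps\zeta_5,\\
 \zeta_6&=Dr_5-\eps\bigl(U_6-\tfrac12f^2v^2-\eps v^3\bigr).
\end{align*}
With $g_4$ from \eqref{eq:g4}, the brackets of the nine terms of $W_8-v^2g_4$ have
the following coefficients.
\[
\begin{array}{lrrrrr}
\toprule
 &1&\eps&\eps^2&\eps^3&\eps^4\\
\midrule
 2v\zeta_6&9/4&-6&-49&56&40\\
 2\zeta_3\zeta_5&0&0&20&-32&-40\\
 \zeta_4^2&3/4&-2&-13&16&20\\
 2q_1v\zeta_5&0&2&-8&20&0\\
 2q_1\zeta_3\zeta_4&0&-3&-2&-4&0\\
 q_2U_6&-3/2&4&10&-12&0\\
 q_3U_5&0&0&2&8&0\\
 q_4U_4&-3/8&1&5/2&-8&0\\
 -v^2g_4&0&9/4&3&0&0\\
\midrule
 Q_7(0,\eps)&9/8&-7/4&-69/2&44&20\\
\bottomrule
\end{array}
\]

\paragraph{The polynomial $Q_7$ at $\eps=0$.}
Here $g_4=0$, $r$ is a function of $f$ alone, and $W=\psi^2v^2$ with
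$\psi=e^{-\alpha r/2}\,dr/df=\sum\psi_jf^j$. Substituting $t=e^{(1+\alpha)r}-1$ in
$\psi_j=\operatorname{Res}f^{-j-1}e^{-\alpha r/2}dr$ gives
\[
 \psi_j=\frac1{j!}\prod_{i=1}^j\Bigl(j+1-\frac\alpha2-i(1+\alpha)\Bigr).
\]
Thus
\begin{align*}
 \psi_1&=-\tfrac12(1+3\beta),&
 \psi_2&=-\tfrac18(1-3\beta)(3+5\beta),\\
 \psi_3&=\tfrac1{16}(1-\beta)(1+5\beta)(5+7\beta),&
 \psi_4&=\tfrac1{384}(5-3\beta)(1-5\beta)(3+7\beta)(7+9\beta).
\end{align*}
Expanding $Q_7(\beta,0)=3(2\psi_4+2\psi_1\psi_3+\psi_2^2)$ gives the last formula
of Proposition~\ref{prop:lead}.

\end{document}
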